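# A short proof of separation of variables for the generalized Cayley map

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kostant and Michor pulled back the harmonic polynomials of a complex reductive Lie algebra to the group by a generalized Cayley map. They showed that this separates the variables on the group once the Jacobian is inverted, and that no localization is needed exactly when the map preserves regular orbits. We prove both statements by one application of Cramer's rule, followed by extension across a set of codimension at least two. Neither Richardson's freeness theorem nor Luna's fundamental lemma is used. Short proofs of their results on degrees, orbit closures, the Jordan decomposition, hyperbolic elements and the spin representation are included.

**Table of contents**

1. Introduction
2. The Cayley map and harmonic covariants
3. The separation of variables theorem
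4. Orbit closures, the Jordan decomposition, and hyperbolic elements
5. Examples

References

## 1. Introduction

Throughout, $G$ is a connected reductive algebraic group over $\mathbb C$, acting by conjugation on itself and on its Lie algebra $\mathfrak g$. A rational representation $\pi$ with injective differential $\pi'$ determines a morphism $\Phi:G\to\mathfrak g$ by the rule
$$
\operatorname{tr}\big(\pi'(\Phi(a))\,\pi'(X)\big)=\operatorname{tr}\big(\pi(a)\,\pi'(X)\big),\qquad a\in G,\ X\in\mathfrak g. \tag{1}
$$
This is the *generalized Cayley map* of Kostant and Michor [5]. We write $\Psi$ for its Jacobian, and $A(Z)$ and $Q(Z)$ for the regular and the rational functions on a variety $Z$.

Let $\operatorname{Harm}(\mathfrak g)$ be the space of polynomials annihilated by all invariant constant coefficient differential operators without constant term. Kostant [4] proved that $A(\mathfrak g)=A(\mathfrak g)^G\otimes\operatorname{Harm}(\mathfrak g)$. For simply connected semisimple $G$, Richardson [10] obtained a similar decomposition of $A(G)$, but with no explicit second factor. Put $\operatorname{Harm}(G)=\Phi^*\operatorname{Harm}(\mathfrak g)$. Our subject is the following main result of [5], where it also carries the number 3.2.

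**Theorem (3.2).** *Multiplication gives an isomorphism*
$$
A(G)^G_\Psi\otimes\operatorname{Harm}(G)\cong A(G)_\Psi. \tag{2}
$$
*It gives an isomorphism*
$$
A(G)^G\otimes\operatorname{Harm}(G)\cong A(G) \tag{3}
$$
*if and only if $\Phi$ sends every regular conjugacy class to a regular adjoint orbit.*

The proof in [5] starts from Richardson's decomposition, which rests on the Quillen–Suslin theorem. It matches the multiplicities in Richardson's space with those in $\operatorname{Harm}(G)$, locates the zeros of the transition determinant, and then proves linear independence separately. For general $G$ the first step needs a supplement, since Richardson's decomposition fails for $PGL_3$; see 5.2.

One can also reach (2) through Luna's fundamental lemma [7], in the way that Bardsley and Richardson [2] treat the unipotent variety; see also [1, Section 5]. That route does not give the criterion for (3), because a map which preserves regularity need not be étale.

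The proof given here needs no prior information about $A(G)$ as a module over its invariants. It expands a covariant on $G$, point by point, in the pulled back harmonic covariants. The two theorems it quotes, due to Kostant and Steinberg, are stated in 2.2. Both are also used in the proof in [5], and neither concerns a map from $G$ to $\mathfrak g$. The device of solving for coefficients outside a set of codimension two is familiar from the theory of covariants, for instance from the work of Panyushev [8] and of Panyushev and Yakimova [9]. Our contribution is to show that it gives the whole theorem directly.

Two further results of [5] follow quickly, each with one hypothesis removed.

**Corollary (3.3).** $[Q(G):Q(\mathfrak g)]=[Q(G)^G:Q(\mathfrak g)^G]$.

**Corollary (4.1).** *If $\Psi(a)\ne0$, then $\Phi$ maps the closure of the class of $a$ isomorphically onto the closure of the orbit of $\Phi(a)$.*

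For completeness we also treat the Jordan decomposition (4.2), the hyperbolic elements (4.3) and the spin representation (5.3). The main theorem does not depend on these.

## 2. The Cayley map and harmonic covariants

### 2.1. The setting

Fix a maximal torus $H$, with Lie algebra $\mathfrak h$ and Weyl group $W$. Centralizers are written $G^a$ and $G^X$. An element of $G$ or $\mathfrak g$ is *regular* if its centralizer has dimension $\dim H$.

The form $B(X,Y)=\operatorname{tr}(\pi'(X)\pi'(Y))$ is negative definite on the Lie algebra of a maximal compact subgroup. Hence it is nondegenerate on $\mathfrak g$, and $\Phi$ is well defined. The Jacobian $\Psi(a)$ is the determinant of $X\mapsto\frac{d}{ds}\big|_0\Phi(a\exp sX)$.

By the defining formula, $\Phi$ is equivariant, $\Psi$ is invariant, and $d\Phi(e)=\mathrm{id}$. So $\Phi$ is dominant, and $G_\Psi=\{\Psi\neq0\}$ is a nonempty $G$-stable affine open set. Equivariance gives $G^a\subset G^{\Phi(a)}$ and $\Phi(H)\subset\mathfrak h$. Moreover:

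(1) *If $a\in G_\Psi$ is regular, then $\Phi(a)$ is regular.*

Indeed, $\Phi$ maps the class of $a$ onto the orbit of $\Phi(a)$ with injective differential, so the two have the same dimension.

### 2.2. Two classical theorems

**Theorem** (Kostant [4]).

1. *Multiplication $A(\mathfrak g)^G\otimes\operatorname{Harm}(\mathfrak g)\to A(\mathfrak g)$ is bijective.*
2. *A harmonic polynomial which vanishes on a regular adjoint orbit is zero.*

**Theorem** (Steinberg [11, Theorem 1.3]). *The irregular elements of $G$ form a closed subset of codimension at least $3$.*

Steinberg assumes $G$ semisimple. The reductive case follows because $G$ is the product of its connected center and its commutator subgroup. We only need codimension at least $2$.

We also use three textbook facts. The semisimple elements are dense in $G$. A regular $X\in\mathfrak h$ has a closed orbit and centralizer $H$. Regular functions on a smooth variety extend across closed subsets of codimension at least $2$.

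### 2.3. Covariants

For a $G$-variety $Z$ and an irreducible $G$-module $V$, let $\operatorname{Cov}(Z,V)$ be the $A(Z)^G$-module of equivariant morphisms $Z\to V$. Let $\operatorname{Harm}(V)\subset\operatorname{Cov}(\mathfrak g,V)$ consist of the covariants whose coordinates are harmonic. The map $\xi\otimes F\mapsto\xi\circ F$ gives the isotypic decompositions
$$
A(Z)=\bigoplus_V V^*\otimes\operatorname{Cov}(Z,V),\qquad
\operatorname{Harm}(\mathfrak g)=\bigoplus_V V^*\otimes\operatorname{Harm}(V). \tag{1}
$$
In this language Kostant's theorem has the following consequence.

**2.4. Lemma.** *For regular $X\in\mathfrak g$, evaluation at $X$ is an injective map $\operatorname{Harm}(V)\to V$. If moreover $X\in\mathfrak h$, its image is $V^H$.*

*Proof.* A covariant which vanishes at $X$ vanishes on the orbit $O$ of $X$, so 2.2(2) gives injectivity. If $X\in\mathfrak h$, then $O\cong G/H$ is closed and the invariants are constant on it. By 2.2(1) and 2.2(2), restriction $\operatorname{Harm}(\mathfrak g)\to A(O)$ is therefore an isomorphism of $G$-modules. Hence $\operatorname{Harm}(V)\cong\operatorname{Cov}(G/H,V)=V^H$. ∎

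## 3. The separation of variables theorem

**3.1. Theorem.** *For a nonempty $G$-stable open set $U\subset G$, the following are equivalent.*

1. *$\Phi(a)$ is regular for every regular $a\in U$.*
2. *The map $A(U)^G\otimes\operatorname{Harm}(\mathfrak g)\to A(U)$, $c\otimes p\mapsto c\cdot(p\circ\Phi)$, is bijective.*
3. *$G^a=G^{\Phi(a)}$ for every $a\in U$.*

*Proof.* (1) ⇒ (2). Fix an irreducible module $V$ and a basis $F_1,\dots,F_d$ of $\operatorname{Harm}(V)$. By 2.3(1), we must show that each $F\in\operatorname{Cov}(U,V)$ has a unique expansion
$$
F(a)=\sum_{i=1}^d c_i(a)\,F_i(\Phi(a)),\qquad c_i\in A(U)^G. \tag{$*$}
$$
Let $\Omega$ be the open set of regular elements of $U$. By hypothesis and 2.4, the vectors $F_i(\Phi(a))$ are linearly independent for every $a\in\Omega$. For $a\in\Omega\cap H$ they span $V^H$, which contains $F(a)$ because $H$ centralizes $a$. By equivariance,
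$$
F(a)\wedge F_1(\Phi(a))\wedge\dots\wedge F_d(\Phi(a))=0
$$
for all semisimple $a\in\Omega$. By density this holds for all $a\in\Omega$.

So at each point of $\Omega$ there are unique numbers $c_i(a)$ satisfying $(*)$. They are regular functions of $a$ by Cramer's rule, and they are invariant by uniqueness. Since $U\setminus\Omega$ has codimension at least $2$, they extend uniquely to $U$. Invariance and $(*)$ persist by continuity.

(2) ⇒ (3). If $g\in G^{\Phi(a)}$, each function $c\cdot(p\circ\Phi)$ takes the same value at $a$ and at $gag^{-1}$. These functions span $A(U)$, which separates points. Hence $g\in G^a$. The opposite inclusion always holds.

(3) ⇒ (1) is immediate. ∎

**3.2. Theorem.** *One has $A(G)_\Psi=A(G)^G_\Psi\otimes\operatorname{Harm}(G)$. One has $A(G)=A(G)^G\otimes\operatorname{Harm}(G)$ if and only if $\Phi$ sends regular classes to regular orbits.*

*Proof.* Since $\Phi$ is dominant, $\Phi^*$ identifies $\operatorname{Harm}(\mathfrak g)$ with $\operatorname{Harm}(G)$. For the first assertion apply 3.1 to $U=G_\Psi$. This set satisfies 3.1(1) by 2.1(1), and $A(U)^G=A(G)^G_\Psi$ because $\Psi$ is invariant. For the second assertion apply 3.1 to $U=G$. ∎

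**3.3. Corollary.** $[Q(G):Q(\mathfrak g)]=[Q(G)^G:Q(\mathfrak g)^G]$.

This is [5, 3.3], without the assumption $\Phi(e)=0$.

*Proof.* Regard $Q(\mathfrak g)$ as a subfield of $Q(G)$; the extension is finite. Put $K=Q(G)^G$ and $k=Q(\mathfrak g)^G$. Any finitely many elements of $K$ are regular on some nonempty $G$-stable open subset of $G_\Psi$. So 3.1 and 2.2(1) give
$$
K\cdot A(G)=K\otimes\operatorname{Harm}(G),\qquad k\cdot A(\mathfrak g)=k\otimes\operatorname{Harm}(G).
$$
Thus a basis of $K$ over $k$ is a basis of the ring $K\cdot A(G)$ over its subring $k\cdot A(\mathfrak g)$. It is therefore linearly independent over the quotient field $Q(\mathfrak g)$. Its $Q(\mathfrak g)$-span is a finite dimensional domain over $Q(\mathfrak g)$, hence a field. This field contains $A(G)$, so it is $Q(G)$. ∎

## 4. Orbit closures, the Jordan decomposition, and hyperbolic elements

For $a\in G$, let $Z_a$ be the set of points at which all invariant regular functions take the same values as at $a$. Define $Z_X\subset\mathfrak g$ in the same way. As is well known, two elements lie in the same such fiber exactly when their semisimple parts are conjugate.

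**4.1. Corollary.** *If $\Psi(a)\neq0$, then $\Phi:Z_a\to Z_{\Phi(a)}$ is an isomorphism. It carries the closure of the class of $a$ onto the closure of the orbit of $\Phi(a)$.*

For regular $a$ this is [5, 4.5].

*Proof.* Put $U=G_\Psi$, which contains $Z_a$. Let $\mathfrak m\subset A(U)^G$ and $\mathfrak m'\subset A(\mathfrak g)^G$ be the maximal ideals of $a$ and $\Phi(a)$. Consider
$$
\operatorname{Harm}(\mathfrak g)\longrightarrow A(\mathfrak g)/\mathfrak m'A(\mathfrak g)\overset{\Phi^*}{\longrightarrow}A(U)/\mathfrak mA(U).
$$
The first map is bijective by 2.2(1), and the composite is bijective by 3.2. So the second map is bijective, which is the first assertion. The second assertion follows by equivariance. ∎

**4.2. Theorem** [5, 4.11]. *For every $a\in G$, the semisimple part of $\Phi(a)$ is $\Phi(a_s)$.*

We argue with a Borel subgroup; compare [3, Lemma 1.8.3].

*Proof.* After conjugation, $a_s\in H$ and $a$ lies in a Borel subgroup containing $H$, with Lie algebra $\mathfrak b=\mathfrak h\oplus\mathfrak n$. Put this subgroup in triangular form under $\pi$. Then $\pi(a)$ and $\pi(a_s)$ have the same diagonal, so $B(\Phi(a)-\Phi(a_s),\mathfrak b)=0$. Hence $\Phi(a)-\Phi(a_s)\in\mathfrak b^\perp=\mathfrak n$ is nilpotent, while $\Phi(a_s)\in\mathfrak h$ is semisimple. They commute, because $\Phi(a)$ lies in the Lie algebra of $G^{a_s}$ and this group fixes $\Phi(a_s)$. ∎

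### 4.3. Hyperbolic elements

Let $\mathfrak h_{\mathbb R}\subset\mathfrak h$ be the real subspace on which all weights are real. The conjugates of elements of $\exp\mathfrak h_{\mathbb R}$ and of $\mathfrak h_{\mathbb R}$ are called *hyperbolic*. Let $G_{\rm pos}$ and $\mathfrak g_{\rm real}$ be the sets of elements with hyperbolic semisimple part. These sets need not be manifolds. By a diffeomorphism between them we mean a bijection which, like its inverse, extends locally to a smooth map of the ambient manifolds.

**Theorem** [5, 5.5]. *Suppose $\Phi(e)=0$, as is the case for semisimple $G$. Then $G_{\rm pos}\subset G_\Psi$, and $\Phi:G_{\rm pos}\to\mathfrak g_{\rm real}$ is a diffeomorphism which matches the hyperbolic elements.*

*Proof.* The first step is the positivity argument of [5, 5.4]. Choose a Hermitian product invariant under a maximal compact subgroup whose Lie algebra contains $i\mathfrak h_{\mathbb R}$. Then $\pi'(\mathfrak g)$ is stable under adjoints, and $\pi(t)$ is positive definite for $t\in\exp\mathfrak h_{\mathbb R}$. With respect to $B$, the differential $d\Phi(t)$ is the form $(X,Y)\mapsto\operatorname{tr}(\pi(t)\pi'(X)\pi'(Y))$. Taking $\pi'(Y)=\pi'(X)^*$ shows that it is nondegenerate. So $\Psi$ has no zero on $Z_t$, and $G_{\rm pos}\subset G_\Psi$.

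The second step is the usual Legendre transform argument. Let $\lambda_1,\dots,\lambda_N$ be the weights of $\pi$, with multiplicity. On $\mathfrak h_{\mathbb R}$, the map $\Phi\circ\exp$ is the $B$-gradient of $f=\sum_je^{\lambda_j}$, whose Hessian is positive definite. The weights span $\mathfrak h^*$, and their sum is $0$ because $\Phi(e)=0$. Hence $\max_j\lambda_j(X)\ge\varepsilon|X|$ for some $\varepsilon>0$. So for each $Y\in\mathfrak h_{\mathbb R}$, the strictly convex function $f-B(Y,\cdot)$ tends to $+\infty$ at infinity and has exactly one critical point. Thus $\Phi:\exp\mathfrak h_{\mathbb R}\to\mathfrak h_{\mathbb R}$ is a $W$-equivariant diffeomorphism.

Now $G_{\rm pos}$ is the disjoint union of the $Z_t$ for $t\in(\exp\mathfrak h_{\mathbb R})/W$, and $\mathfrak g_{\rm real}$ is the disjoint union of the $Z_X$ for $X\in\mathfrak h_{\mathbb R}/W$. By 4.1, $\Phi$ is a bijection between them. It matches the hyperbolic elements by the second step.

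It remains to consider the inverse. For $Y\in\mathfrak g_{\rm real}$ we have $\Phi^{-1}(Y)\in Z_{t(Y)}$, where $t(Y)\in(\exp\mathfrak h_{\mathbb R})/W$ depends continuously on $Y$ by Chevalley's restriction theorem and the second step. By 3.2, any $u\in A(G)$ can be written $\sum_i c_i\cdot(p_i\circ\Phi)$ with $c_i\in A(G)^G_\Psi$. Then $u(\Phi^{-1}(Y))=\sum_i c_i(t(Y))\,p_i(Y)$ is continuous in $Y$. So $\Phi^{-1}$ is continuous, and therefore agrees locally with a holomorphic local inverse of $\Phi$. ∎

## 5. Examples

### 5.1. The standard representation of $SL_n$

Here $\Phi(a)=a-\frac1n\operatorname{tr}(a)\,1$, so $a$ and $\Phi(a)$ have the same centralizer. Thus 3.1(3) holds with $U=G$, and
$$
A(SL_n)=A(SL_n)^{SL_n}\otimes\operatorname{Harm}(SL_n).
$$

### 5.2. The group $PGL_3$

The invariants of $SL_3$ form the polynomial ring in $x=\operatorname{tr}a$ and $y=\operatorname{tr}a^{-1}$. So for $G=PGL_3$ one has $A(G)^G=\mathbb C[x^3,xy,y^3]$, which is not a regular ring. Since regularity descends along faithfully flat maps, $A(G)$ is not free over $A(G)^G$.

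Thus Richardson's decomposition does not exist for this group, while the localized decomposition in 3.2 holds. By 3.2, every Cayley map of $PGL_3$ sends some regular class to an irregular orbit.

### 5.3. The spin representation

Let $G=\operatorname{Spin}(n)$ with $n\ge3$, let $\pi$ be the spin representation, and let $\rho$ be the vector representation. Put $c=\operatorname{tr}\pi/\dim\pi$ and $m=[n/2]$.

**Theorem** [5, 7.10 and 7.15]. *One has $\det(1+\rho(a))=2^nc(a)^2$. Where $c(a)\neq0$,*
$$
\rho'(\Phi(a))=-2c(a)\,(1-\rho(a))(1+\rho(a))^{-1}.
$$
*The degree of $\Phi$ is $2m$.*

*Proof.* By equivariance and density it suffices to check the formulas on $H$. Let $e_1,\dots,e_n$ be orthonormal generators of the Clifford algebra, and put $u_j=e_{2j-1}e_{2j}$. The $u_j$ commute and have square $-1$, and $H$ consists of the elements $t=\prod_{j=1}^m(\cos\theta_j+u_j\sin\theta_j)$ with $\theta_j\in\mathbb C$.

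The weights of $\pi$ are $i(\pm\theta_1\pm\dots\pm\theta_m)$, all with the same multiplicity. Hence $c(t)=\prod_j\cos\theta_j$ and $B(u_j,u_k)=-\delta_{jk}\dim\pi$. Also $B(\Phi(t),u_j)=\dim\pi\cdot\partial c/\partial\theta_j$. Therefore
$$
\Phi(t)=c(t)\sum_j\tan\theta_j\;u_j.
$$
On the plane spanned by $e_{2j-1}$ and $e_{2j}$ we have $\rho'(u_j)=2J$ with $J^2=-1$, and $\rho(t)=e^{2\theta_jJ}$. On this plane $\det(1+\rho(t))=4\cos^2\theta_j$ and $(1-\rho(t))(1+\rho(t))^{-1}=-J\tan\theta_j$. For odd $n$, the remaining line is fixed. This gives both formulas.

The degree can be computed on $H$, as in [6]. If $X=\sum x_ju_j$ is regular and $\Phi(a)=X$, then $a\in G^a\subset G^X=H$. For generic $X$ we also have $c(a)\ne0$. The elements of $H$ with $c\neq0$ are uniquely of the form $c\prod_j(1+y_ju_j)$ with $c^2\prod_j(1+y_j^2)=1$. Putting $y_j=x_j/c$, we see that the fiber over $X$ corresponds to the nonzero roots $c$ of
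$$
\prod_{j=1}^m(c^2+x_j^2)=c^{2m-2}.
$$
Under $(c,x)\mapsto(rc,rx)$ with $r\to\infty$, this equation degenerates to $\prod_j(c^2+x_j^2)=0$. So for generic $x$ it has $2m$ distinct nonzero roots. ∎
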